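\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\Shr}{\mathrm{Shrink}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Walk}{\mathtt{Walk}}
\newcommand{\FRV}{{\tt FastUniversalRV}}

\title{\bf The Time of Universal Anonymous Rendezvous in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two identical deterministic agents are placed in an unknown anonymous graph with $n$ nodes, the second one $\delta$ rounds after the first. Their goal is to be at the same node at the same time. Pelc and Yadav (SPAA 2019) showed that this is possible exactly when the initial nodes are nonsymmetric, or when $\delta$ is at least a parameter $d$ of these nodes, called their \emph{Shrink}. They gave one algorithm for all such instances, working in time $(n+\delta)^{O(n+\delta)}$. It remained open whether time polynomial in $n$ and $\delta$ can be achieved.

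We show that it cannot: time $2^{n/4}/n$ is needed already in planar cubic graphs, with $\delta=n/4$. We then find the whole trade-off between delay and time. Let $Q=(1+n^2/(d\delta))^d$. Every algorithm needs time $(nQ)^{\Omega(1)}$ in the worst case, even if it knows $n$, $d$ and $\delta$. We design an algorithm that knows nothing and works in time $(nQ\log(\delta+2))^{O(1)}$. In particular, the worst-case time is $2^{\Theta(n)}$ for linear delays, and it returns to polynomial only when the delay reaches the order $n^2/\log n$. Finally, we prove that no universal algorithm has time independent of the delay, even in one fixed graph with eight nodes.

\medskip\noindent
{\bf keywords:} anonymous agent, rendezvous, symmetry breaking, delay, graph, lower bound
\end{abstract}

\section{Introduction}

\subsection{The background and the problem}

In the \emph{rendezvous} problem, two mobile agents have to find each other in a network. If the agents are identical and deterministic, and the network looks the same from their two initial nodes, then they take the same actions in the same order. The only thing that separates their roles is that one of them started earlier.

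Pelc and Yadav \cite{PY} determined when this head start is enough. They also showed that one \emph{universal} algorithm succeeds whenever any algorithm does. That algorithm is superexponential, and their lower bound does not exclude a polynomial one. This leaves the following question.

\begin{quotation}
Is there a universal rendezvous algorithm whose time is polynomial in the size of the graph and in the delay? If there is none, how much delay does fast rendezvous require?
\end{quotation}

\subsection{The model}

We use the model of \cite{PY}. A \emph{graph} is finite, simple, undirected and connected. Its \emph{size}, which is at least 2, is its number of nodes. Nodes have no labels and cannot be marked. The edges at a node $x$ have distinct \emph{ports} $0,\dots,\deg(x)-1$, and the two ports of an edge need not be related.

Time is divided into rounds, and round $t$ lasts from time $t-1$ to time $t$. In a round, an agent either waits or leaves its node by a port of its choice. It sees the degree of its current node and, after a move, the port by which it entered. Both agents run the same deterministic algorithm. They are Turing machines with unbounded memory, and local computation takes no rounds.

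An \emph{instance} is a tuple $(G,u,v,\delta)$, where $u\ne v$ are nodes of the graph $G$ and the integer $\delta\ge0$ is the \emph{delay}. Agent $A$ appears at $u$ at time $0$, and agent $B$ appears at $v$ at time $\delta$. An agent has access only to its \emph{local time}, counted from its own appearance, and does not know whether it is $A$ or $B$. The agents \emph{meet} when they occupy the same node at the same integer time. Crossing inside an edge goes unnoticed. If the first meeting is at time $\delta+t$, then $t$ is the \emph{time of the algorithm} on the instance. If there is no meeting, this time is infinite.

An instance is \emph{feasible} if some algorithm has finite time on it. An algorithm is \emph{universal} if it has finite time on all feasible instances.

\subsection{Our results}

The difficult instances are those with symmetric initial nodes. Such an instance is feasible if and only if $\delta\ge d$, where $d=\Shr(u,v)$ is the smallest distance to which $u$ and $v$ can be brought by following the same ports from both. We show that their complexity is governed by the quantity
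\[
Q(n,d,\delta)=\Bigl(1+\frac{n^2}{d\delta}\Bigr)^{d}.
\]

First, we answer the above question negatively. Every algorithm needs time $2^{n/4}/n$ in some planar cubic graph of size $n$, with delay $n/4$. More generally, for every choice of the three parameters, it needs time $(nQ)^{\Omega(1)}$ in the worst case. These bounds also hold for algorithms designed for the given parameters.

Second, we construct a universal algorithm, \FRV, working in time $(nQ\log(\delta+2))^{O(1)}$. This is never more than $2^{O(n)}\log^{O(1)}(\delta+2)$, compared with $(n+\delta)^{O(n+\delta)}$ in \cite{PY}. Together, the two results give the optimal worst-case time for size $n$ and delay $\delta$, up to a constant factor in the exponent:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c}
delay & optimal time\\ \hline
$1\le\delta\le n$ & $(2n/\delta)^{\Theta(\delta)}$\\
$n\le\delta\le n^2/\log n$ & $2^{\Theta(n^2/\delta)}$\\
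$n^2/\log n\le\delta\le 2^n$ & $n^{\Theta(1)}$
\end{tabular}
\end{center}

Third, we show that the delay cannot be removed from the upper bound. Every universal algorithm has unbounded time on the three-dimensional cube.

Our starting point is an argument of Bouchard, Dieudonn\'e, Pelc and Petit \cite{BDPP} for rendezvous in the plane. When the later agent replays an image of the route of the earlier one, a meeting requires the earlier agent to get close to its own image within one period as long as the delay. If the delay is just sufficient, the agent must traverse a segment in one exact direction. A route has countably many segments and there are uncountably many directions, so no algorithm handles all such instances. In graphs, we replace directions by exponentially many hidden sequences of edges, and obtain a lower bound on time in place of an impossibility.

In the plane, that obstruction disappears as soon as the delay exceeds the minimum. In graphs it survives a very large surplus. For any fixed $0<\varepsilon<1$, a Shrink of at most $n^{\varepsilon}$ and a delay of $n^{2-\varepsilon}$ still force time $2^{\Omega(n^\varepsilon)}$.

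\subsection{Related work}

For agents with distinct labels, Dessmark et al.\ \cite{DFKP} obtained time polynomial in the size, the delay and the length of the smaller label. The dependence on the delay was removed in \cite{KM,TZ}. Recently, Pattanayak \cite{Pat} showed that for short labels the optimal time is of order $n^4$, up to a logarithmic factor. His lower bound uses covers of a clique, and his algorithm uses the probabilistic method.

For anonymous agents with nonsymmetric initial nodes and a known bound on the size, polynomial time is achieved in \cite{CKP}. Universal rendezvous of anonymous agents that leave footprints is studied in \cite{DP,Das}. Those papers concern feasibility, for agents that can mark nodes.

The work closest to ours is \cite{PY}. Besides the results already mentioned, it contains a lower bound exponential in $d$, proved by counting port sequences of the form $\gamma\gamma$. The graph used there has size at least exponential in $d$, so the bound is not superpolynomial in $n$. Our cubic graphs also carry a doubled sequence, but their size is linear in its length.

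Several of our tools are known. Hiding a passage by switching an edge between copies of a graph goes back to Borodin, Ruzzo and Tompa \cite{BRT}. Fixing the random choices of a walk by a union bound over all graphs is due to Aleliunas et al.\ \cite{AKLLR}. Sequences in which every long enough portion explores the graph appear in \cite{TZ}, and labels built from an agent's observations appear in \cite{CKP}. The Metropolis walk is known to have expected hitting time $O(n^2)$ \cite{NOSY,Kos}. We need to bound from below its probability of hitting a node much earlier than that, and we do so by a discrete form of Moser's logarithmic estimate \cite{Mos}.

\section{Terminology and preliminaries}

We write $\log$ for the logarithm to base 2. An agent \emph{visits} a node in a time interval if it occupies the node at some integer time of the closed interval.

For a sequence $\alpha$ of ports that can be followed from a node $x$, let $x\cdot\alpha$ be the node reached. Nodes $u$ and $v$ are \emph{symmetric} if they have the same degree, and every sequence of ports that can be followed from $u$ can be followed from $v$ and produces the same degrees and entry ports. This is the usual equality of views. For symmetric nodes, let
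\[
\Shr(u,v)=\min_\alpha \dist(u\cdot\alpha,\,v\cdot\alpha).
\]
If $u\neq v$, this number is positive, since otherwise retracing $\alpha$ would give $u=v$. An instance is called symmetric if its initial nodes are.

By \cite[Corollary 3.1]{PY}, an instance is feasible if and only if it is nonsymmetric, or it is symmetric and $\delta\ge\Shr(u,v)$. This is the only outside result that we use.

The function $Q(n,d,\delta)$ increases with $n$ and with $d$. We have $Q\le\exp(n^2/\delta)$. For $d\le\delta$ we also have $Q\le(1+n/d)^{2d}\le\exp(2n)$.

The next notion describes two walks by one.

\begin{definition}[Pair graph]
Consider all ordered pairs $(x,y)$ of nodes of $G$ with equal degrees. A port $p$ is \emph{consistent} at $(x,y)$ if taking it at $x$ and at $y$ leads to nodes $x'$ and $y'$ of equal degrees, entered by the same port $q$. In this case, join $(x,y)$ to $(x',y')$ by an edge with ports $p$ and $q$. At every inconsistent port of $(x,y)$, attach a new node of degree 1, called a \emph{witness}. If $\deg(u)=\deg(v)$, the \emph{pair graph} $\Pi(u,v)$ is the connected component of $(u,v)$.
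\end{definition}

If $G$ has size $n$, then $\Pi(u,v)$ is a graph of size at most $n^2+n^2(n-1)=n^3$. It contains a witness if and only if $u$ and $v$ are nonsymmetric. If they are symmetric, its nodes are exactly the pairs $(u\cdot\alpha,v\cdot\alpha)$.

Run the same procedure from $u$ in $G$, from $v$ in $G$, and from $(u,v)$ in $\Pi(u,v)$. Until the third run enters a witness, the three runs make the same observations, and the position of the third is the pair of positions of the other two. In the round in which it first enters a witness, the first two runs make different observations.

A graph is \emph{colored} if it is regular and each edge has the same port, called its \emph{color}, at both ends. All nodes of such a graph are symmetric, and an agent can predict everything that it will see. Hence, for given $\Delta$, an algorithm performs the same sequence of actions in all colored graphs of degree $\Delta$, from all nodes. We denote this sequence by $\omega_1\omega_2\dots$, where each $\omega_t$ is a color or a wait. The notation $x\cdot\alpha$ extends to sequences with waits.

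The following lemma is the analogue for graphs of \cite[Lemma 2.1 and Corollary 2.1]{BDPP}; see also \cite[Lemma 3.1]{PY}.

\begin{lemma}\label{lem:window}
Let $\varphi$ be a color-preserving automorphism of a colored graph $G$, and let $v=\varphi(u)\ne u$. Then $\Shr(u,v)=\min_x\dist(x,\varphi(x))$. If the agents of $(G,u,v,\delta)$ meet at time $\delta+t$, then
\[
x\cdot\omega_{t+1}\dots\omega_{t+\delta}=\varphi(x),
\]
where $x$ is the position of $A$ at time $t$.
\end{lemma}

\begin{proof}
We have $v\cdot\alpha=\varphi(u\cdot\alpha)$ for every $\alpha$, and every node is of the form $u\cdot\alpha$. This gives the first statement. At time $\delta+t$, agent $A$ is at $x\cdot\omega_{t+1}\dots\omega_{t+\delta}$, and agent $B$ is at $v\cdot\omega_1\dots\omega_t=\varphi(x)$.
\end{proof}

\section{Lower Bounds and Fast Universal Rendezvous}

This section proves our two main theorems. The first one contains the lower bounds. The algorithm in it is arbitrary, so it may depend on the parameters.

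\begin{theorem}\label{th:lower}\leavevmode
\begin{enumerate}
\item Let $n=4k$, with $k\ge5$. Every algorithm has time at least $2^{n/4}/n$ on some feasible instance with delay $k$ in a planar cubic graph of size $n$.
\item There is a constant $c>0$ with the following property. Let $n\ge25$ and $1\le d\le\min\{n,\delta\}$. Every algorithm has time at least $(n\,Q(n,d,\delta))^c$ on some feasible symmetric instance with size at most $n$, Shrink at most $d$ and delay $\delta$.
\end{enumerate}
\end{theorem}

The second one gives the upper bound, for agents with no initial knowledge.

\begin{theorem}\label{th:upper}
Algorithm \FRV\ is universal. There is a constant $C$ such that its time on a feasible instance with size $n$ and delay $\delta$ is at most
\begin{itemize}
\item $(n\log(\delta+2))^C$, if the instance is nonsymmetric;
\item $(n\,Q(n,d,\delta)\log(\delta+2))^C$, if it is symmetric with Shrink $d$.
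\end{itemize}
\end{theorem}

Let $T(n,\delta)$ be the minimum, over all algorithms, of the worst-case time on feasible instances with size at most $n$ and delay $\delta$.

\begin{corollary}\label{cor:main}
Let $n\ge25$. If $1\le\delta\le n$, then $\log T(n,\delta)=\Theta(\delta\log(2n/\delta))$. If $n\le\delta\le2^n$, then $\log T(n,\delta)=\Theta(\log n+n^2/\delta)$. Algorithm \FRV\ attains both bounds.
\end{corollary}

\begin{proof}
Take $d=\min\{n,\delta\}$. Since $Q$ is monotone and $\log(\delta+2)\le2n$, the two theorems give $\log T(n,\delta)=\Theta(\log n+\log Q(n,d,\delta))$.

For $\delta\le n$, the number $\log Q=\delta\log(1+n^2/\delta^2)$ is between $\delta\log(2n/\delta)$ and twice this value. Moreover, $\delta\log(2n/\delta)\ge\log n$, because the left side is concave in $\delta$ and the inequality holds for $\delta=1$ and $\delta=n$. For $\delta\ge n$, the number $\ln Q=n\ln(1+n/\delta)$ is between $n^2/(2\delta)$ and $n^2/\delta$.
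\end{proof}

We describe and analyze the algorithm first, and then turn to the lower bounds.

\subsection{Algorithm \FRV\ and proof of Theorem~\ref{th:upper}}

\subsubsection{Intuition}

We distinguish three overlapping types of instances.
\begin{itemize}
\item {\bf type 1.} Nonsymmetric instances with a moderate delay.
\item {\bf type 2.} Symmetric instances with a moderate delay.
\item {\bf type 3.} Instances whose delay exceeds some polynomial in $n$.
\end{itemize}

For type 1, a walk that explores the pair graph makes the agents see different things. Their observations then serve as distinct labels.

Type 2 is the heart of the problem. Suppose that the agents have reached nodes $x$ and $y$ at distance $d$, and that each of them waits for a long time and then starts walking. Agent $A$ leaves $x$ exactly $\delta$ rounds before $B$ leaves $y$, so it has $\delta$ rounds to find $y$. Trying all paths of length $d$, as in \cite{PY}, gains nothing when $\delta$ is larger than $d$. A random walk does gain: we show that the Metropolis walk succeeds with probability $Q^{-O(1)}$. The walk does not depend on $d$ or $\delta$. Thus one list of walks, of length polynomial in $nQ$, contains a successful walk for every graph.

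For type 3, agent $A$ is so far ahead that it switches between waiting and walking much more slowly than $B$. Hence one of them waits while the other walks. It is then enough that every short portion of every walk explores the graph.

The agents know none of the parameters, so they work in phases and double a guess $N$ in each phase.

\subsubsection{Algorithm}

Let $N=2^i$, with $i\ge1$. A \emph{symbol} is a pair $(a,b)\in\{0,\dots,N!-1\}^2$. An agent at a node $x$ uses it to make the following \emph{step}. It takes port $a\bmod\deg(x)$ and arrives at a node $y$. If $(b\bmod\deg(y))<\deg(x)$, the step ends at $y$ and has taken one round. Otherwise the agent returns to $x$, and the step has taken two rounds.

A \emph{seed} is a sequence of $2N$ symbols. For $r\le2N$, procedure $\Walk(\sigma,r)$ consists of the first $r$ rounds of the steps given by the seed $\sigma$. Procedure {\tt Back} retraces, using the recorded entry ports, the latest $\Walk$ that has not yet been retraced. It takes as many rounds as that $\Walk$.

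\begin{definition}[Good list]
A list $(\sigma_1,\dots,\sigma_N)$ of seeds is \emph{good for phase $i$} if the following holds in every graph of size $m\le N$, for every initial node $x$.
\begin{itemize}
\item[(C)] For every $j$, procedure $\Walk(\sigma_j,2N)$ visits all nodes in each subinterval of $[0,2N]$ with integer ends and length at least $8000\,m^4i$.
\item[(H)] Let $y$ be a node at distance $d\ge1$ from $x$. Let $\delta$ be an integer such that $d\le\delta\le N$ and $20\,m^2i\,Q(m,d,\delta)^{120}\le N$. Then, for some $j$, procedure $\Walk(\sigma_j,\delta)$ visits $y$.
\end{itemize}
\end{definition}

Lemma~\ref{lem:good} below shows that good lists exist. Being good is a finite decidable condition, so the agents can find the first good list by exhaustive search. Algorithm~\ref{alg} stops when the agents meet. Type 3 needs no block of its own.

\begin{algorithm}[ht]
\caption{\FRV}\label{alg}
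\begin{algorithmic}[1]
\For{$i\gets1,2,3,\dots$} \Comment{phase $i$}
\State $N\gets2^i$; $(\sigma_1,\dots,\sigma_N)\gets$ the lexicographically first good list for phase $i$
\State /* block 1 */
\State $\Walk(\sigma_1,2N)$; {\tt Back} \label{l:record}
\State $R\gets$ the initial degree, and the $2N$ entry ports and $2N$ degrees seen in this $\Walk$
\State $\beta\gets$ the $4N+1$ numbers of $R$, each written modulo $N$ on $i$ bits
\For{each bit of $\beta$, in order}
\If{the bit is 1} \State $\Walk(\sigma_1,2N)$; {\tt Back}
\Else \State wait $4N$ rounds
\EndIf
\EndFor
\State /* block 2 */
\For{$r\gets N$ to $2N$}
\For{$j\gets1$ to $N$}
\State $\Walk(\sigma_1,r)$; wait $N$ rounds; $\Walk(\sigma_j,N)$; {\tt Back}; {\tt Back} \label{l:trial}
\EndFor
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsubsection{Correctness}

We first prove that good lists exist, and then give one lemma for each type.

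Consider a graph of size $n\le N$. All its degrees divide $N!$. Hence, if the symbols are independent and uniform, the ends of the steps form a Markov chain. For adjacent nodes $x$ and $y$, its transition probability is
\[
P(x,y)=\frac1{\deg(x)}\min\Bigl\{1,\frac{\deg(x)}{\deg(y)}\Bigr\}=\frac1{\max\{\deg(x),\deg(y)\}}=P(y,x).
\]
The remaining probability is $P(x,x)$. We call this process the \emph{random walk}.

\begin{lemma}\label{lem:hit}
Let $x$ and $y$ be nodes at distance $d\ge1$ in a graph of size $n\le N$, and let $\delta\ge d$. The random walk started at $x$ visits $y$ within $\delta$ rounds with probability at least $\frac15Q(n,d,\delta)^{-120}$.
\end{lemma}

\begin{proof}
Fix a shortest path $x=x_0,x_1,\dots,x_d=y$, and put $R_j=1/P(x_{j-1},x_j)$. Every node is adjacent to at most three nodes of this path. Hence the degrees on the path sum to at most $3n$, and
\begin{equation}\label{eq:res}
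\sum_{j=1}^dR_j\le6n.
\end{equation}
Let $\tau$ be the number of steps made until the chain reaches $y$. For $\theta>0$, let $F(z)$ be the expectation of $\exp(-\theta\tau)$ for the chain started at $z$. Thus $0<F\le1$ and $F(y)=1$. Put $\lambda=\exp(\theta)-1$.

\begin{claim}\label{cl:laplace}
$F(x)\ge\bigl(1+\sqrt{6\lambda}\,n/d\bigr)^{-2d}$.
\end{claim}

\noindent\emph{Proof of the claim.}
For $z\ne y$, conditioning on the first step gives $F(z)=\exp(-\theta)\sum_wP(z,w)F(w)$. Equivalently,
\[
\sum_wP(z,w)\Bigl(\frac{F(w)}{F(z)}-1\Bigr)=\lambda .
\]
For $z=y$, the left side is at most 0. Summing over all $z$ and using the symmetry of $P$, we get
\[
\sum_{\text{edges }\{z,w\}}P(z,w)\Bigl(\frac{F(w)}{F(z)}+\frac{F(z)}{F(w)}-2\Bigr)\le\lambda n .
\]
All terms of this sum are nonnegative. Let $a_j$ be the term of the edge $\{x_{j-1},x_j\}$, so that $\sum_ja_j\le\lambda n$.

Let $\rho_j=F(x_j)/F(x_{j-1})$. Then $(\sqrt{\rho_j}-1/\sqrt{\rho_j})^2=a_jR_j$. This implies $\sqrt{\rho_j}\le1+\sqrt{a_jR_j}$: the inequality is trivial if $\rho_j\le1$, and otherwise $1/\sqrt{\rho_j}\le1$. By the inequality of arithmetic and geometric means, the Cauchy--Schwarz inequality and (\ref{eq:res}),
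\[
\frac1{F(x)}=\prod_{j=1}^d\rho_j\le\Bigl(1+\frac1d\sum_{j=1}^d\sqrt{a_jR_j}\Bigr)^{2d}\le\Bigl(1+\frac{\sqrt{\lambda n\cdot6n}}d\Bigr)^{2d}.
\]
This proves the claim.\hfill$\star$

\medskip
Put $\xi=n^2/(d\delta)$, so that $Q=(1+\xi)^d$. Choose $\theta=300\,(d/\delta)\ln(1+\xi)$.

Suppose first that $\theta\le1$. Then $\lambda\le2\theta$, so $6\lambda n^2/d^2\le3600\,\xi\ln(1+\xi)\le(60\xi)^2$. The claim and Bernoulli's inequality give
\[
F(x)\ge(1+60\xi)^{-2d}\ge Q^{-120}.
\]
Let $p$ be the probability that $\tau\le\delta/2$. Since $\exp(-\theta\delta/2)=Q^{-150}$, we have $F(x)\le p+(1-p)Q^{-150}$. Therefore
\[
p\ge Q^{-120}\,\frac{1-Q^{-30}}{1-Q^{-150}}\ge\frac15Q^{-120},
\]
where we used $1-s^5\le5(1-s)$ for $s=Q^{-30}$. A step takes at most two rounds, so the lemma holds in this case.

Now suppose that $\theta>1$. Then $\delta<300\,d\xi=300\,n^2/\delta$, so $\delta<18n$. Hence $6n/d=6\xi\delta/n<108\,\xi\le(1+\xi)^{108}$. The random walk follows the fixed path in its first $d\le\delta$ rounds with probability at least $\prod_jR_j^{-1}$. By (\ref{eq:res}) and the inequality of arithmetic and geometric means, this is at least $(6n/d)^{-d}\ge Q^{-108}$.
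\end{proof}

\begin{lemma}\label{lem:good}
For every $i\ge1$, there is a good list for phase $i$.
\end{lemma}

\begin{proof}
Choose all symbols independently and uniformly. A graph on $\{1,\dots,m\}$ is determined by listing the neighbors of each node in port order, and padding the list to length $m-1$ with the node itself. Hence, for $2\le m\le N$, the number of triples $(G,x,y)$ with $G$ of size $m$ is at most $m^{m(m-1)+2}\le N^{m^2}$.

We start with (C). Apply Lemma~\ref{lem:hit} with $\delta=120m^2$, for which $Q^{120}\le\exp(1)$. It shows that $120m^2$ random steps from any node visit a given node with probability at least $1/14$. Since $(13/14)^{10}<1/2$, a sequence of $s=3600\,m^4i$ random steps misses that node with probability at most $2^{-3m^2i}=N^{-3m^2}$.

There are at most $2N^2$ choices of $s$ consecutive symbols in one of the seeds. So the probability that, for some $m$ and some $(G,x,y)$, one of these choices applied at $x$ misses $y$ is at most
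\[
\sum_{m=2}^N2N^2\,N^{m^2}N^{-3m^2}\le2N^{-5}\le\frac1{16}.
\]
Every interval in (C) has length at least $2s+1$, so it contains $s$ complete consecutive steps. Thus (C) fails with probability at most $1/16$.

For (H), fix $G$, $x$, $y$ and $\delta$ satisfying its assumptions. By Lemma~\ref{lem:hit}, each seed succeeds with probability at least $4m^2i/N$. All $N$ seeds fail with probability at most $\exp(-4m^2i)\le N^{-4m^2}$. Hence (H) fails with probability at most $\sum_{m=2}^NN\cdot N^{m^2}N^{-4m^2}\le N^{-10}$. The two failure probabilities sum to less than 1.
\end{proof}

From now on we let the agents continue after a meeting, and show that at some time they occupy the same node. Call each execution of $\Walk$, of {\tt Back} or of a waiting instruction a \emph{segment}.

\begin{lemma}\label{lem:tech}
Let $N=2^i$.
\begin{enumerate}
\item Both agents start line~\ref{l:record}, the processing of a given bit, and a given execution of line~\ref{l:trial} of phase $i$ at the same local time, and at their initial nodes.
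\item Phase $i$ ends by local time $26N^3$, and each of its segments lasts at least $N$ rounds.
\item In a graph of size $n\le N$, a moving segment of phase $i$ visits all nodes in each of its subintervals with integer ends and length at least $8000\,n^4i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The string $\beta$ has fixed length $(4N+1)i$, every bit takes $4N$ rounds, and every $\Walk$ is retraced. This gives the first statement.

Block 1 takes $4N+4N(4N+1)i\le11N^3$ rounds, because $i\le N/2$. Block 2 takes at most $7N\cdot N(N+1)\le11N^3$ rounds. Phases $1,\dots,i$ therefore take at most $22N^3\cdot\frac87\le26N^3$ rounds. The lengths of the segments can be read from the algorithm.

The third statement is (C), which is unaffected by reversing time.
\end{proof}

In the next three lemmas, $(G,u,v,\delta)$ is an instance of size $n$, and $N=2^i$.

\begin{lemma}[type 1]\label{lem:t1}
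Suppose that $u$ and $v$ are nonsymmetric, $N\ge\delta$ and $N\ge8000\,n^{12}i$. Then the time of the algorithm is at most $26N^3$.
\end{lemma}

\begin{proof}
We first show that the agents obtain different records $R$ in phase $i$. This is clear if $\deg(u)\ne\deg(v)$. Otherwise $\Pi(u,v)$ contains a witness and has size at most $n^3\le N$. By (C), procedure $\Walk(\sigma_1,2N)$ started at $(u,v)$ enters a witness, so the records differ. Their entries are smaller than $n\le N$, so the two strings $\beta$ differ at some position.

Let $t$ be the local time at which the agents start processing this position. The agent with bit 0 is at its initial node throughout the interval $[t+\delta,t+4N]$. By Lemma~\ref{lem:tech}, the other agent visits all nodes between its local times $t+N$ and $t+2N$. Since $\delta\le N$, this period lies in $[t+N,t+3N]\subseteq[t+\delta,t+4N]$. So the agents meet before $B$ completes phase $i$.
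\end{proof}

\begin{lemma}[type 2]\label{lem:t2}
Suppose that $u$ and $v$ are symmetric, and that $d=\Shr(u,v)\le\delta$. If $N\ge\delta$ and $N\ge8000\,n^{12}i\,Q(n,d,\delta)^{120}$, then the time of the algorithm is at most $26N^3$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a node of $\Pi(u,v)$ with $\dist(x,y)=d$. By (C) applied to $\Pi(u,v)$, there is $r\in[N,2N]$ such that $\Walk(\sigma_1,r)$ leads from $(u,v)$ to $(x,y)$. In $G$, it therefore leads from $u$ to $x$ and from $v$ to $y$. By (H), there is $j$ such that $\Walk(\sigma_j,\delta)$ started at $x$ visits $y$.

Consider line~\ref{l:trial} of phase $i$ for these $r$ and $j$. Let $t$ be the local time at which its waiting period ends. Agent $B$ is at $y$ throughout $[t+\delta-N,t+\delta]$, which contains $[t,t+\delta]$. Agent $A$ starts $\Walk(\sigma_j,N)$ from $x$ at time $t$, so it visits $y$ in $[t,t+\delta]$. The agents thus meet before $B$ completes phase $i$.
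\end{proof}

\begin{lemma}[type 3]\label{lem:t3}
Suppose that $\delta\ge26(8N)^3$ and $N\ge8000\,n^4(\log\delta+2)$. Then the time of the algorithm is at most $26N^3$.
\end{lemma}

\begin{proof}
Let $J$ be the time interval in which $B$ performs the first two executions of line~\ref{l:trial} of phase $i$. It has length $10N$ and is contained in $[\delta,\delta+26N^3]\subseteq[\delta,2\delta]$.

By time $\delta$, agent $A$ has completed phase $i+3$. All its later segments last at least $16N$ rounds, so it changes segment at most once in $J$. Hence one of the two executions by $B$ takes place within a single segment $S$ of $A$.

Let $i'>i$ be the phase of $S$. Phase $i'-1$ lasts at least $2^{i'-1}$ rounds and ends by time $2\delta$, so $i'\le\log\delta+2$. It follows that $8000\,n^4i\le8000\,n^4i'\le N$. We now apply part 3 of Lemma~\ref{lem:tech}. If $A$ waits in $S$, then $B$ visits all nodes during its $\Walk(\sigma_j,N)$. If $A$ moves in $S$, then it visits all nodes during the $N$ rounds in which $B$ waits. In both cases they meet in $J$.
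\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Consider a feasible instance. Let $q=Q(n,d,\delta)$ if it is symmetric, and $q=1$ otherwise. Let $N_0$ be the least power of 2 that is at least $24000\,n^4\log(\delta+2)$.

If $\delta\ge26(8N_0)^3$, then Lemma~\ref{lem:t3} applies, because $\log\delta+2\le3\log(\delta+2)$. The time is at most $26N_0^3$.

Otherwise $\delta<26(8N_0)^3$. Put $M=8000\,n^{12}q^{120}$, and let $N=2^i$ be the least power of 2 that is at least $\max\{\delta,M^2\}$. As $i\ge4$, we have $i\le\sqrt N$, and hence $N\ge Mi$. By Lemma~\ref{lem:t1} or Lemma~\ref{lem:t2}, the time is at most $26N^3$, where $N\le2\max\{26(8N_0)^3,M^2\}$.

In both cases the bound is polynomial in $nq\log(\delta+2)$. This number is at least 2, so the constants can be absorbed in the exponent.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}

We begin with instances in which the delay is just sufficient. Call a word over $\{0,1,2\}$ \emph{reduced} if any two consecutive letters differ. Call it \emph{cyclically reduced} if its first and last letters differ as well.

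\begin{lemma}\label{lem:prism}
For every cyclically reduced word $w$ of length $k\ge2$, there is a feasible instance $I_w$ with delay $k$, in a colored planar cubic graph of size $4k$, with the following property. If the agents meet at time $k+t$, then $\omega_{t+1}\dots\omega_{t+k}$ is a cyclic shift of $w$ or of its reverse.
\end{lemma}

\begin{proof}
Write $w=w_0\dots w_{k-1}$, with indices modulo $k$. Take the prism with nodes $(j,s)\in\mathbb Z_{2k}\times\{0,1\}$. For both $s$, the edge between $(j,s)$ and $(j+1,s)$ has color $w_j$. The edge between $(j,0)$ and $(j,1)$ has the color different from $w_{j-1}$ and $w_j$. This is a colored planar cubic graph, and $\varphi(j,s)=(j+k,s)$ is a color-preserving automorphism.

Let $u=(0,0)$ and $v=\varphi(u)$. Every node $x$ is at distance $k$ from $\varphi(x)$. By Lemma~\ref{lem:window}, the Shrink is $k$, so the instance with delay $k$ is feasible.

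By the same lemma, a meeting at time $k+t$ means that $\omega_{t+1}\dots\omega_{t+k}$ leads from some $x$ to $\varphi(x)$. Each of these $k$ actions must change the first coordinate, and all in the same direction. The colors read in this way form a cyclic shift of $w$ or of its reverse.
\end{proof}

When the delay is larger, the agent can afford wrong moves. We compensate by hiding each useful edge among many others.

\begin{lemma}\label{lem:ring}
Let $k\ge2$ be even, $h\ge2$ and $\delta\ge2k$. Suppose that an algorithm has time at most $T$ on all symmetric instances with size $8kh$, Shrink at most $2k$ and delay $\delta$, where $T$ is an integer. Then
\[
T+1\ge\frac1{2k}\Bigl(\frac{kh^2}{3\delta}\Bigr)^k .
\]
\end{lemma}

\begin{proof}
Let $K$ be the complete bipartite graph with left nodes $a_0,\dots,a_{2h-1}$ and right nodes $b_0,\dots,b_{2h-1}$. Give the edge $a_pb_q$ the color $(p+q)\bmod2h$. Let $E_0$ be the set of edges $a_pb_q$ with $p,q<h$, and $E_1$ the set of those with $p,q\ge h$.

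A \emph{key} is a sequence $\mathbf e=(e_0,\dots,e_{k-1})$ with $e_j\in E_{j\bmod2}$. There are $h^{2k}$ keys. We take the indices of a key modulo $k$, and denote by $y_j$ and $z_j$ the left and right ends of $e_j$. Since $k$ is even, $e_{j-1}$ and $e_j$ are disjoint for all $j$.

For a key $\mathbf e$, construct a graph $G_{\mathbf e}$ as follows. Take $2k$ copies of $K$, called \emph{levels}, with nodes $(x,j)$ for $x\in K$ and $j\in\mathbb Z_{2k}$. For every $j\in\mathbb Z_{2k}$, remove the copies of $e_j$ from levels $j$ and $j+1$. Replace them by the two edges
\[
\{(y_j,j),(z_j,j+1)\}\qquad\text{and}\qquad\{(z_j,j),(y_j,j+1)\},
\]
both with the color of $e_j$.

Every node still has exactly one edge of each color. An edge of a given color changes the first coordinate exactly as in $K$, so there are no loops or multiple edges. Each level has lost two disjoint edges, and remains connected because $h\ge2$. Thus $G_{\mathbf e}$ is a colored graph of degree $2h$ and size $8kh$. The map $\varphi(x,j)=(x,j+k)$ is a color-preserving automorphism. Let $u=(a_0,0)$ and $v=\varphi(u)$.

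\begin{claim}
$\Shr(u,v)\le2k$.
\end{claim}

\noindent\emph{Proof of the claim.}
The edge $y_{j-1}z_j$ is in neither $E_0$ nor $E_1$, so it is present in level $j$. Hence $(y_{j-1},j),(z_j,j),(y_j,j+1)$ is a path. For $j=0,\dots,k-1$, these paths join $(y_{k-1},0)$ to its image $(y_{k-1},k)$ by $2k$ edges. The claim follows from Lemma~\ref{lem:window}.\hfill$\star$

\medskip
Let $f_t$ be the edge of $K$ traversed in round $t$ by an agent that runs the algorithm in $K$ from $a_0$. If the agent waits in this round, let $f_t$ be a blank. The sequence $f_1,f_2,\dots$ does not depend on the key. In every $G_{\mathbf e}$, it describes the first coordinate of the route of $A$.

\begin{claim}\label{cl:subseq}
If the agents of $(G_{\mathbf e},u,v,\delta)$ meet at time $\delta+t$, then $f_{t+1},\dots,f_{t+\delta}$ has a subsequence, not necessarily contiguous, that is a cyclic shift of $\mathbf e$ or of its reverse.
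\end{claim}

\noindent\emph{Proof of the claim.}
By Lemma~\ref{lem:window}, between times $t$ and $t+\delta$ agent $A$ goes from some level $j$ to level $j+k$ modulo $2k$. In each round its level changes by at most one. Follow the level as an integer, starting from $j$. This integer must reach $j+k$ or $j-k$.

Every edge between levels $l$ and $l+1$ has first coordinates forming $e_l$. If the integer reaches $j+k$, its first arrivals at $j+1,\dots,j+k$ give the subsequence $e_j,\dots,e_{j+k-1}$. If it reaches $j-k$, its first arrivals at $j-1,\dots,j-k$ give $e_{j-1},\dots,e_{j-k}$.\hfill$\star$

\medskip
By assumption, for every key the agents meet at a time $\delta+t$ with $0\le t\le T$. By Claim~\ref{cl:subseq}, the key is determined by $t$, by $k$ positions out of $\delta$, by a shift and by a direction. Therefore
\[
h^{2k}\le(T+1)\binom\delta k\,2k\le(T+1)\Bigl(\frac{3\delta}k\Bigr)^k2k. \qedhere
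\]
\end{proof}

The last lemma covers the range in which $Q$ is small.

\begin{lemma}\label{lem:cycle}
Let $n\ge4$ and $\delta\ge1$. Every algorithm has time at least $(n-3)/4$ on some symmetric instance with size at most $n$, Shrink 1 and delay $\delta$.
\end{lemma}

\begin{proof}
Let $m\in\{n-1,n\}$ be even. Take the cycle $\mathbb Z_m$ in which the edge $\{j,j+1\}$ has color $j\bmod2$. Let $u=0$, and let $z$ be the position of $A$ at time $\delta$. Choose an odd node $v$ at distance at least $m/2-1$ from $z$.

The map $j\mapsto v-j$ preserves colors and sends $u$ to $v$. It also sends $(v-1)/2$ to its neighbor $(v+1)/2$, so the Shrink is 1. The distance between the agents drops by at most 2 per round. Hence the time is at least $(m/2-1)/2\ge(n-3)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
For part 1, suppose that an algorithm has time at most $T$ on all instances $I_w$ with $|w|=k$. The cyclically reduced words of length $k$ are the proper 3-colorings of a $k$-cycle, so there are $2^k+2(-1)^k\ge2^k-2$ of them. By Lemma~\ref{lem:prism}, each $t\in\{0,\dots,T\}$ serves at most $2k$ of these words. Thus $T\ge(2^k-2)/(2k)-1$. For $k\ge5$, this is at least $2^k/(4k)=2^{n/4}/n$.

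For part 2, let $T$ be the worst-case time of an algorithm on the finitely many instances described in the statement. We may assume that $T$ is finite. Write $Q=Q(n,d,\delta)$ and $\xi=n^2/(d\delta)$. We show that
\begin{equation}\label{eq:low}
T+1\ge Q^{1/5000}/n .
\end{equation}
Let $\kappa=\min\{d/2,\;n^2/(1600\delta)\}$.

Suppose that $\kappa<2$. Then either $d\le3$ and $Q\le(1+n^2)^3$, or $n^2/\delta<3200$ and $Q\le\exp(3200)$. In both cases $Q^{1/5000}\le n$, so (\ref{eq:low}) holds.

Suppose that $\kappa\ge2$. Let $k$ be the largest even integer not exceeding $\kappa$. Then $k\ge\kappa/2$ and $2k\le d\le\min\{n,\delta\}$. We also have $\kappa^2\le dn^2/(3200\delta)\le n^2/3200$, so $k\le n/56$. Hence $h=\lfloor n/(8k)\rfloor$ satisfies $h\ge2$ and $h\ge n/(16k)$. Lemma~\ref{lem:ring} gives
\[
T+1\ge\frac{Y^k}{n},\qquad\text{where }Y=\frac{n^2}{800\,k\delta}\ge2 .
\]
There are two cases.
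\begin{itemize}
\item Case 1: $\kappa=n^2/(1600\delta)$. Then $k\ge n^2/(3200\delta)\ge(\ln Q)/3200$. Hence $Y^k\ge2^k\ge Q^{1/5000}$.
\item Case 2: $\kappa=d/2$. Then $Y\ge\xi/400$, so $1+\xi\le1+400Y\le Y^{10}$. Since $k\ge d/4$, we get $Y^k\ge Q^{1/40}$.
\end{itemize}
This proves (\ref{eq:low}).

By Lemma~\ref{lem:cycle} and $n\ge25$, we have $T\ge\sqrt n\ge5$. Hence $Q^{1/5000}\le n(T+1)\le T^4$, and $nQ\le T^{20002}$. Part 2 holds with $c=1/20002$.
\end{proof}

\section{Can the Delay Be Ignored?}

Apart from the constants in the exponent, Theorems~\ref{th:lower} and~\ref{th:upper} differ only in the factor $\log(\delta+2)$. For labeled agents, time can be made independent of the delay \cite{KM,TZ}, and one might expect the same here. We show that this is impossible. To succeed on large prisms, a universal algorithm must perform every reduced word without pausing. Some of these words make the earlier agent evade the later one in a small graph.

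By the \emph{cube} we mean the colored graph on $\mathbb Z_2^3$ in which color $a\in\{0,1,2\}$ adds the unit vector $\mathbf u_a$.

\begin{theorem}\label{th:cube}
Consider any universal algorithm. For every $L\ge1$, there is a feasible instance in the cube on which its time exceeds $L$. If the algorithm has time $2^{O(n)}$ on feasible instances of size $n$ with $\delta\le n$, then its worst-case time in the cube is $\Omega(\log\delta)$ for infinitely many $\delta$.
\end{theorem}

\begin{proof}
Let $\omega_1\omega_2\dots$ be the actions of the algorithm in colored cubic graphs. Let $v=(0,0,0)$, $\mathbf 1=(1,1,1)$ and $b_t=v\cdot\omega_1\dots\omega_t$.

\begin{claim}
There are a reduced word $z=z_1\dots z_L$ and nodes $p_0,\dots,p_L$ such that $p_t=p_{t-1}+\mathbf u_{z_t}$ for $t\ge1$, and $p_t\notin\{b_t,b_t+\mathbf1\}$ for all $t\geq 0$.
\end{claim}

\noindent\emph{Proof of the claim.}
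Take $p_0=\mathbf u_0$. At each step, at least two letters $a\ne a'$ keep the word reduced. The two resulting nodes differ by $\mathbf u_a+\mathbf u_{a'}$, which is neither zero nor $\mathbf1$. So at most one of them is in $\{b_t,b_t+\mathbf1\}$, and we choose one that is not.\hfill$\star$

\medskip
Prepend three letters to $z$ to get a reduced word $z'$, and let $z''$ be the reverse of $z'$. Form
\[
w=z'\,c_1\,z'\,c_2\,z''\,c_3\,z''\,c_4,
\]
where each letter $c_j$ differs from its two cyclic neighbors. This word is cyclically reduced and has length $k=4L+16$. Both $w$ and its reverse contain two disjoint copies of $z'$, and a cyclic shift cuts at most one of them.

Let $t^*$ be the time of the algorithm on $I_w$, which is finite. By Lemma~\ref{lem:prism}, the word $\omega_{t^*+1}\dots\omega_{t^*+k}$ contains $z'$ as a block of consecutive letters. Thus $\omega_{\delta+1}\dots\omega_{\delta+L}=z$ for some $\delta$ with $3\le\delta\le t^*+k$.

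In the cube, the actions $\omega_1\dots\omega_\delta$ translate every node by $b_\delta$. Choose $u\in\{p_0+b_\delta,\;p_0+b_\delta+\mathbf1\}$ different from $v$. The instance with initial nodes $u,v$ and delay $\delta$ is feasible, because the cube has diameter $3\le\delta$. For $0\le t\le L$, at time $\delta+t$ agent $B$ is at $b_t$, while agent $A$ is at $p_t$ or $p_t+\mathbf1$. They do not meet at any of these times, so the time exceeds $L$.

Under the additional assumption, $\delta\le t^*+k=2^{O(L)}$, which gives $L=\Omega(\log\delta)$. For a fixed delay, a universal algorithm has bounded time on the feasible instances in the cube. Hence the delays obtained for $L=1,2,\dots$ take infinitely many values.
\end{proof}

Algorithm \FRV\ satisfies the additional assumption, and its time in the cube is $\log^{O(1)}(\delta+2)$. Among universal algorithms satisfying this assumption, its dependence on large delays is therefore optimal up to the exponent.

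\section{Conclusion}

A delay equal to the Shrink makes rendezvous from symmetric nodes possible, but it does not make it fast. We have shown that universal rendezvous takes exponential time for linear delays. For all delays up to $2^n$, we have determined the logarithm of the optimal worst-case time up to a constant factor.

Three questions remain. Our constants in the exponent are far apart, and the exact base of the exponential for the worst delay is unknown. Next, the graphs of Lemma~\ref{lem:ring} have large degree when the delay is much larger than $n$, and we do not know whether the bound $2^{\Omega(n^2/\delta)}$ holds in that range for bounded degree. Finally, our agents find their seeds by exhaustive search, which the model allows. It would be interesting to obtain the same trade-off with local computation polynomial in the number of rounds.

\end{document}
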